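\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\mathcal{M}_6^b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Binary sextics, Desargues configurations\\ and a trace formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two triangles in perspective in the complex projective plane give rise to a
figure of ten points and ten lines, called a Desargues configuration. In 1883
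Stephanos \cite{St} attached to such a figure six points on a conic, hence in
general a curve of genus 2, and showed by a long computation with invariants
that the resulting map of moduli spaces is birational. Avritzer and Lange
\cite{AL} proved more: the map is injective, and its image contains the
complement of a hypersurface. They count the pencils of binary quartics with a
given Jacobian by Schubert calculus, pass from pencils to configurations by
apolarity, and examine the singular points of the moduli space one at a time.
In this note we replace these steps by a formula for the inverse map.

\bigskip

Write $M_D$ for the moduli space of Desargues configurations and $\Mb$ for that
of stable binary sextics. A point of $M_D$ is given by five nonzero numbers
$\alpha_1,\dots,\alpha_5$ with sum zero, up to order and a common factor. To
every binary sextic $f$ we attach a $5\times5$ matrix $N(f)$, whose entries are
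polynomials in the coefficients of $f$. Five traces show that for the sextic of
a configuration the eigenvalues of $N(f)$ are the numbers $1/\alpha_i$. The
determinant $\Delta=\det N$ is an invariant of degree 10, and we obtain:

\medskip\noindent
(1) {\it The construction of Stephanos defines an injective birational morphism}
\[ \Phi:M_D\hookrightarrow\Mb . \]
(2) {\it The equation $\Delta=0$ defines a nonempty hypersurface $H\subset\Mb$,
and $\Phi$ is an isomorphism of $M_D$ onto $\Mb\setminus H$.}

\bigskip

In place of (2), the main theorem of \cite{AL} asserts that there is a
hypersurface $H'$ with
$\Mb\setminus H'\subsetneq\Phi(M_D)\subsetneq\Mb$. One gets such an $H'$ by
adding the discriminant to $H$, in view of the following statement, which is
also due to Avritzer and Lange.

\medskip\noindent
(3) {\it The sextic $\Phi(D)$ has a double root exactly when $D$ is special,
that is, when some point of $D$ lies on its own axis.}

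\medskip\noindent
The particular hypersurface constructed in \cite{AL} turns out to be $H$
itself. For that hypersurface the first inclusion is therefore an equality,
contrary to what is stated there (see Remark~\ref{compare}).

\bigskip

The description of $M_D$ in Section 2 and the equation of the sextic in Section
3 come from \cite{AL}. We reprove both, so that (1)--(3) depend on no result of
that paper. The trace formula of Section 4 is the defining property of the
Euler class of a Frobenius algebra (see Abrams \cite{Ab}). The view of a
harmonic cubic as an algebra with trace-free multiplication operators is
developed by Fox \cite{Fo}. Dolgachev \cite[\S5.3]{Do} relates Desargues
configurations and curves of genus 2 to nodal cubic surfaces. Indeed, the
equations $\sum\alpha_iz_i=\sum\alpha_iz_i^3=0$ define such a surface in
$\PP_4$, so that injectivity is closely related to the uniqueness of
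Sylvester's pentahedron (see \cite[\S1.1]{DG}). We do not use that theorem. We
know \cite{St} only through \cite{AL}, and we do not claim that the
characteristic polynomial of $N(f)$ was unknown to the classical authors.

\bigskip

Sections 2 and 3 define $M_D$ and $\Phi$. Section 4 contains the computation of
the eigenvalues, from which (1) and (2) are deduced in Section 5. Statement (3)
is proved in Section 6. References to \cite{AL} follow the numbering of the
arXiv version.

\section{The moduli space of Desargues configurations}

Let $A=\C^5$ with coordinatewise multiplication, unit $\one=(1,\dots,1)$ and
standard basis $e_1,\dots,e_5$. The $e_i$ define five points in general
position in $\PP_3=\PP(A/\C\one)$. A plane $\pi$ avoiding these points has an
equation $\sum\alpha_iz_i=0$ with $\alpha$ in
\[
U=\Big\{\alpha\in\PP_4\ \Big|\ \sum\alpha_i=0,\ \ \prod\alpha_i\ne0\Big\}.
\]
The lines $\overline{e_ie_j}$ and the planes $\overline{e_ke_le_m}$ cut $\pi$
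in ten points $p_{ij}$ and ten lines $\ell_{klm}$. This is Cayley's classical
description of a {\it Desargues configuration}, and we take it as the
definition. We denote the configuration by $D_\alpha$. If
$\{i,j,k,l,m\}=\{1,\dots,5\}$, the line $\ell_{klm}$ is the {\it axis} of
$p_{ij}$. For fixed $i$ the four points $p_{ij}$ are in general position and
form the $i$-th {\it quadrangle}. An {\it isomorphism} of configurations is a
projectivity matching their points and their lines.

\bigskip

Fix a vector representing $\alpha$ and put
\[
\beta=(\beta_1,\dots,\beta_5)=(1/\alpha_1,\dots,1/\alpha_5),\qquad
\la x,y\ra=\sum\alpha_ix_iy_i .
\]
This form is nondegenerate, $\la\one,\one\ra=0$, and $\la xy,z\ra$ is symmetric
in $x,y,z$. We have $\pi=\PP(\one^\perp/\C\one)$, and $\la z,z\ra=0$ is a smooth
conic $s_\pi$ in this plane. The point $p_{ij}$ is represented by
$r_{ij}=\beta_ie_i-\beta_je_j$, and
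\begin{equation}\label{polar}
\la r_{ij},z\ra=z_i-z_j .
\end{equation}
Since $z_i=z_j$ is the equation of $\ell_{klm}$, the polar of each $p_{ij}$ is
its axis. This property characterizes $s_\pi$, because a polarity is determined
by its effect on a quadrangle. One calls $s_\pi$ the {\it von Staudt conic}.

\begin{lema}\label{moduli}
$D_\alpha$ and $D_{\alpha'}$ are isomorphic if and only if the points
$\alpha,\alpha'\in U$ differ by a permutation of the coordinates.
\end{lema}

\noindent\textsc{Proof:}
A permutation clearly gives an isomorphism. Conversely, let $g$ be an
isomorphism. By (\ref{polar}), $p_{ij}$ lies on the axis of $p_{kl}$ in two
cases only: the two index pairs are disjoint, or they are equal and
$\alpha_i+\alpha_j=0$. Call incidences of the first kind ordinary. Two disjoint
pairs cannot both have sum zero, as the fifth coordinate of $\alpha$ is
nonzero. So the other incidences are exactly those between a point on four
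lines and a line with four points, and $g$ preserves ordinary incidences.

Two points are ordinarily incident with a common line if and only if their
index pairs overlap, and four pairwise overlapping pairs have an index in
common. Hence $g$ permutes the quadrangles, and after renumbering
$g(p_{ij})=p'_{ij}$. Lift $g$ to a linear map. The relations
$r_{ij}+r_{jk}=r_{ik}$ show that, after scaling, $g(r_{ij})=r'_{ij}$ modulo
$\one$ for all $i,j$. Up to a factor, the only linear relation among
$r_{15},\dots,r_{45}$ modulo $\one$ is $\sum_{i\le4}\alpha_ir_{i5}=\one$. Thus
$\alpha'$ is proportional to $\alpha$. \qed

\bigskip

The moduli space is therefore $M_D=U/\mathcal S_5$, an irreducible variety of
dimension 3.

\section{The map $\Phi:M_D\longrightarrow\Mb$}

Two binary sextics are {\it equivalent} if they differ by a nonzero factor and
a substitution in $SL_2$. A sextic is {\it stable} if it is nonzero and all its
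roots have multiplicity at most 2. The stable sextics have a geometric quotient
$\Mb$, which is an irreducible quasiprojective variety of dimension 3
\cite[Ch.~4, \S1]{MFK}.

The sextic of Stephanos is defined as follows. Parametrize $s_\pi$ by binary
quadrics. The pencil of conics through a quadrangle of $D_\alpha$ then
restricts to a pencil of binary quartics, and one takes the Jacobian
determinant of two generators.

\begin{teo}[{\cite[Theorem 3.2]{AL}}]\label{jac}
For each of the five quadrangles, the Jacobian is a nonzero constant times the
restriction of $\la z,z^2\ra=\sum\alpha_iz_i^3$ to $s_\pi$.
\end{teo}

\noindent\textsc{Proof:}
On $s_\pi$ the cubic is unchanged by adding a multiple of $\one$ to $z$. By
symmetry we may take the fifth quadrangle. Normalize $z_5=0$ and work in
$\C^4$, with $\one=(1,1,1,1)$ and the form $\sum_{i\le4}\alpha_ix_iy_i$. The
pencil is generated by the line pairs
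\[ Q_1=(z_1-z_2)(z_3-z_4),\qquad Q_2=(z_1-z_3)(z_2-z_4). \]
Let $z=z(t)$ be a parametrization of $s_\pi$ by quadratic polynomials. Up to a
nonzero constant, the Jacobian is
\[ Q_1Q_2'-Q_2Q_1'=\det(z',\one,z,z^2). \]
To verify this identity, note that $z_1'$ has coefficient
$(z_3-z_2)(z_4-z_2)(z_4-z_3)$ on both sides, and that both sides are invariant
under the double transpositions of the indices.

For every $t$ the vectors $z',\one,z$ are independent and orthogonal to $z$.
Hence $\det(z',\one,z,y)=\kappa(t)\la z,y\ra$ for all $y$. The rational
function $\kappa$ has no zero and no pole on $\C$, so it is a nonzero constant.
Now put $y=z^2$. \qed

\bigskip

We fix a representative of this sextic. Since $\la\one,\beta\ra=5$, the space
\[ W=\{\one,\beta\}^\perp\subset A \]
maps isometrically onto $\one^\perp/\C\one$. Identify $W$ with $\C^3$ by an
orthonormal basis. Then $s_\pi$ is the conic $q=x_1^2+x_2^2+x_3^2=0$,
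parametrized by
\[ \varphi(t_0,t_1)=\big(2t_0t_1,\ t_0^2-t_1^2,\ \sqrt{-1}\,(t_0^2+t_1^2)\big). \]
Put
\[ c_\alpha(x)=\la x,x^2\ra\quad(x\in W),\qquad f_\alpha=c_\alpha\circ\varphi . \]
The class of $f_\alpha$ depends only on the point of $M_D$. We shall see in
Lemma~\ref{stable} that $f_\alpha$ is stable, and we set
$\Phi(D_\alpha)=[f_\alpha]$. The orthonormal bases of $W$ form a principal
$O_3$-bundle over the cone of $U$, and $f_\alpha$ is regular on this bundle.
So $\Phi$ will be a morphism.

\section{Injectivity of $\Phi$}

The map $c\mapsto c\circ\varphi$ from ternary cubics to binary sextics is
onto, and its kernel consists of the products $ql$ with $l$ linear. The
Laplacian of $ql$ is $10\,l$. Hence every sextic $f$ equals $c\circ\varphi$ for
a unique {\it harmonic} cubic $c$, which depends linearly on $f$.

Let $c(x,y,z)$ be the symmetric trilinear form with $c(x,x,x)=c(x)$, and define
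symmetric $3\times3$ matrices $C_x$ by $y^tC_xz=c(x,y,z)$. Harmonicity means
that $\tr C_x=0$ for all $x$. Write $C_1,C_2,C_3$ for the matrices belonging to
the standard basis of $\C^3$, let $G$ be the matrix with entries $\tr(C_aC_b)$,
and put
\begin{equation}\label{data}
\sigma=\tfrac14\tr G,\qquad B=G-\sigma I_3,\qquad
v=\big(\tfrac12\tr(C_aB)\big)_{a=1,2,3},\qquad m=\tfrac13\tr B^2 .
\end{equation}
With blocks of sizes $1,3,1$, define
\[
N(f)=5\begin{pmatrix}0&v^t&m\\0&B&v\\1&0&0\end{pmatrix}+\sigma I_5,
\qquad \Delta(f)=\det N(f).
\]

\begin{teo}\label{eigen}
The eigenvalues of $N(f_\alpha)$ are $1/\alpha_1,\dots,1/\alpha_5$.
\end{teo}

\noindent\textsc{Proof:}
Let $L_z$ denote multiplication by $z$ in $A$. We show that $N(f_\alpha)$ is
the matrix of $L_\beta$ in a suitable basis. To this end we define
$\sigma,B,v,m$ afresh in terms of $A$, and then check that they satisfy
(\ref{data}).

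Put $\sigma=\frac1{10}\sum\beta_i$ and $u=\frac15(\beta-\sigma\one)$. From
$\la\beta,\one\ra=5$ and $\la\beta,\beta\ra=10\sigma$ we get $\la u,\one\ra=1$
and $\la u,u\ra=0$. Thus $A=\C\one\oplus W\oplus\C u$, and the coefficients of
$\one$ and $u$ in a vector $z$ are $\la z,u\ra$ and $\la z,\one\ra$. Define a
symmetric operator $B$ on $W$, a vector $v\in W$ and a number $m$ by
\[
\la Bx,y\ra=\la u,xy\ra,\qquad \la v,x\ra=\la u,ux\ra,\qquad m=\la u,u^2\ra
\qquad(x,y\in W).
\]
If $C_x$ denotes the matrices of the cubic $c_\alpha$, then for $x\in W$
\[
L_x=\begin{pmatrix}0&(Bx)^t&v^tx\\x&C_x&Bx\\0&x^t&0\end{pmatrix},\qquad
L_u=\begin{pmatrix}0&v^t&m\\0&B&v\\1&0&0\end{pmatrix}.
\]
On the other hand, for every $z\in A$,
\begin{equation}\label{trace}
\tr L_z=\sum z_i=\la\beta,z\ra=5\la u,z\ra+\sigma\la\one,z\ra .
\end{equation}
Apply (\ref{trace}) to five elements, and compute the left side from the block
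matrices, using $L_{zw}=L_zL_w$. For $x,y\in W$ this gives
\[
\begin{array}{lrcl}
z=x:& \tr C_x&=&0,\\[2pt]
z=u:& \tr B&=&\sigma,\\[2pt]
z=xy:\quad& \tr(C_xC_y)+4\la Bx,y\ra&=&5\la Bx,y\ra+\sigma\la x,y\ra,\\[2pt]
z=xu:& \tr(C_xB)+3\la v,x\ra&=&5\la v,x\ra,\\[2pt]
z=u^2:& \tr B^2+2m&=&5m.
\end{array}
\]
By the first line, $c_\alpha$ is the harmonic cubic of $f_\alpha$. The third
line says that $G=B+\sigma I_3$, and the second then gives $\tr G=4\sigma$. The
last two lines are the formulas for $v$ and $m$. So (\ref{data}) holds, and
$N(f_\alpha)$ is the matrix of $5L_u+\sigma=L_\beta$. In the basis
$e_1,\dots,e_5$ this operator is $\diag(\beta_1,\dots,\beta_5)$. \qed

\begin{lema}\label{invariant}
For $g\in SL_2$ and $\lambda\in\C^*$, the matrix $N(\lambda\,f\circ g)$ is
conjugate to $\lambda^2N(f)$. In particular $\Delta$ is an invariant of degree
$10$.
\end{lema}

\noindent\textsc{Proof:}
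The components of $\varphi$ form a basis of the binary quadrics, so
$\varphi\circ g=R\circ\varphi$ for a matrix $R$. This matrix multiplies $q$ by
a character of $SL_2$, necessarily trivial, and so is orthogonal. Hence the
harmonic cubic of $f\circ g$ is $c\circ R$, and $N$ is conjugated by
$\diag(1,R,1)$. Multiplying $f$ by $\lambda$ multiplies $\sigma,B,v,m$ by
$\lambda^2,\lambda^2,\lambda^3,\lambda^4$. This replaces $N$ by
$\lambda^2ENE^{-1}$, where $E=\diag(\lambda,1,1,1,\lambda^{-1})$. \qed

\bigskip

The class of $f_\alpha$ thus determines the $\alpha_i$ up to order and a common
factor, which is the injectivity of $\Phi$.

\begin{ex}
The harmonic cubic $x_2^3-3x_2x_3^2$ belongs to $f=4(t_0^6-t_1^6)$. Here
$G=\diag(0,2,2)$, $\sigma=1$, $B=\diag(-1,1,1)$, $v=0$ and $m=1$. The
eigenvalues of $N(f)$ are $6,6,6,-4,-4$. By Theorem~\ref{main} below, the curve
$y^2=x^6-1$ comes from the configuration with $\alpha=(2:2:2:-3:-3)$.
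\end{ex}

\section{The image of $\Phi$}

We first settle the point left open in Section 3.

\begin{lema}\label{stable}
A sextic $f$ with $\Delta(f)\ne0$ is stable. In particular $f_\alpha$ is stable.
\end{lema}

\noindent\textsc{Proof:}
If $f$ is not stable, we may assume that $t_0^3$ divides $f$. As
$\varepsilon\to0$, the sextic $f(\varepsilon t_0,\varepsilon^{-1}t_1)$ tends to
a multiple of $t_0^3t_1^3$. So it is enough to show that
$\Delta(t_0^3t_1^3)=0$. The harmonic cubic of $40\,t_0^3t_1^3$ is
$2x_1^3-3x_1(x_2^2+x_3^2)$. For this cubic $G=\diag(6,2,2)$, $\sigma=\frac52$,
$B=\diag(\frac72,-\frac12,-\frac12)$ and $v_2=0$, so the third column of $N$
vanishes. Finally, $\Delta(f_\alpha)=\prod\beta_i\ne0$ by
Theorem~\ref{eigen}. \qed

\bigskip

Let $H\subset\Mb$ be the zero set of $\Delta$. The next theorem contains
statements (1) and (2).

\begin{teo}\label{main}
The set $H$ is a nonempty hypersurface, and $\Phi$ is an isomorphism of $M_D$
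onto $\Mb\setminus H$. Its inverse sends $f$ to the configuration whose
$\alpha_i$ are the reciprocals of the eigenvalues of $N(f)$.
\end{teo}

\noindent\textsc{Proof:}
Put $X=\Mb\setminus H$. By Theorem~\ref{eigen} and Lemma~\ref{stable}, $\Phi$
is a morphism from $M_D$ to $X$. Let $T\subset\PP_4$ be the set where no
coordinate vanishes. Then $M_D$ is a closed subvariety of $T/\mathcal S_5$.
Assign to a sextic with $\Delta(f)\neq0$ the reciprocals of the eigenvalues of
$N(f)$, unordered and up to a common factor. This assignment is regular, being
given by the characteristic polynomial. By Lemma~\ref{invariant} it descends to
a morphism
\[ \Psi:X\longrightarrow T/\mathcal S_5 . \]
Theorem~\ref{eigen} says that $\Psi\circ\Phi$ is the inclusion of $M_D$. Hence
$\Phi$ is injective. Since $M_D$ and $X$ are irreducible of dimension 3, the
image of $\Phi$ is dense in $X$. As $M_D$ is closed, it follows that
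$\Psi(X)\subset M_D$. Now $\Phi\circ\Psi$ is the identity on a dense subset of
$X$, and therefore on all of $X$.

It remains to find a point of $H$. The sextic
\[ f_0=t_0^2t_1(t_0^3+t_1^3) \]
is stable. If $\zeta$ is a primitive sixth root of unity, then
$f_0(\zeta t_0,\zeta^{-1}t_1)=\zeta^4f_0$. Thus
$\Delta(f_0)=\zeta^{40}\Delta(f_0)$, which forces $\Delta(f_0)=0$. \qed

\begin{rmk}\label{compare}
We compare $H$ with the hypersurface $\mathcal H$ of \cite[\S5]{AL}. This
remark uses results of \cite{AL}, and nothing else depends on it.

A pencil of binary quartics is cut out on $s_\pi$ by a unique pencil of conics
apolar to $s_\pi$. It is called admissible if the pencil of conics has four
distinct base points. The hypersurface $\mathcal H$ consists of the stable
Jacobians of pencils which are not admissible. The five quadrangles of
$D_\alpha$ give five distinct admissible pencils with Jacobian $f_\alpha$
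\cite[Corollary 4.4]{AL}. There are no further pencils with this Jacobian,
since the Jacobian map $Gr(1,4)\to\PP_6$ is finite of degree 5
\cite[Lemma 4.7]{AL}. Hence $\mathcal H$ misses the image of $\Phi$, that is,
$\mathcal H\subset H$.

Moreover, $H$ is irreducible. The irreducible factors of $\Delta$ are
invariants. If two of them, $P$ and $Q$, were not proportional, then
$P^{\deg Q}/Q^{\deg P}$ would be a nonconstant unit on $X\cong M_D$. But a unit
on $U$ is a constant times a Laurent monomial of degree 0 in the $\alpha_i$,
and it is symmetric only if it is constant. We conclude that
\[ \mathcal H=H\qquad\text{and}\qquad\Phi(M_D)=\Mb\setminus\mathcal H . \]

In \cite[Example 5.4]{AL} the sextic $f_0$ is said to lie in the image, because
it is the Jacobian of an admissible pencil. In the coordinates used there,
three base points of that pencil are $(1:\gamma:\gamma^{-1})$ with
$\gamma^3=-2$. They form a self-polar triangle for the conic $x_1^2=4x_0x_2$.
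The ten points constructed in \cite[Proposition 4.5]{AL} are then not distinct,
and no Desargues configuration results.
\end{rmk}

\section{Special Desargues configurations}

By (\ref{polar}), the point $p_{ij}$ lies on its axis if and only if
$\alpha_i+\alpha_j=0$. Statement (3) follows from the next result.

\begin{prop}\label{special}
The double roots of $f_\alpha$, viewed as points of $s_\pi$, are exactly the
points of $D_\alpha$ which lie on their own axes.
\end{prop}

\noindent\textsc{Proof:}
Let $z(t)\in W$ parametrize $s_\pi$ near a given point. The sextic is
$\la z^2,z\ra$, its derivative is $3\la z^2,z'\ra$, and $\la z^2,\one\ra=0$.
The vectors $\one,z,z'$ span $\{\one,z\}^\perp$. So the point is a multiple
root if and only if $z^2$ is a combination of $\one$ and $z$, that is, if and
only if the coordinates of $z$ take just two values. Up to a factor and a
multiple of $\one$, such a vector is $e_i$ or $e_i+e_j$. The first is not in
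$\pi$. The second is in $\pi$ exactly when $\alpha_i+\alpha_j=0$, and then it
represents $p_{ij}$ and lies on $s_\pi$. \qed

\begin{cor}
Let $H'$ be the union of $H$ and the discriminant hypersurface. Then
\[ \Mb\setminus H'\subsetneq\Phi(M_D)\subsetneq\Mb . \]
\end{cor}

\noindent\textsc{Proof:}
Theorem~\ref{main} gives both inclusions and shows that the second is strict.
The configuration with $\alpha=(1:-1:1:1:-2)$ is special, so its image lies in
$H'$ by Proposition~\ref{special}. \qed

\end{document}
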